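# Long-wave instability of cellular flows for the 2D Euler equations using resonant streamlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We linearise the Euler equations about a doubly periodic array of vortices. The stream function is an analytic Morse function with closed regular streamlines, solving $-\Delta\psi=F(\psi)$ with $F'>0$. No symmetry or explicit formula is assumed. Suppose that the array satisfies Arnold's stability criterion on its own torus, or that its vorticity is non-zero on the separatrix network. We prove that it is then linearly unstable on the $m\times m$ covering torus for every large $m$. Unless Arnold's form is degenerate for every Bloch parameter, the growth is exponential and there are of order $m^2$ unstable eigenvalues. For Arnold stable arrays we then count these exactly, for an open dense set of long waves.

## 1. Introduction

The vorticity $\Omega$ and stream function $\Psi$ of an ideal plane fluid satisfy
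$$\Omega_t+\nabla^\perp\Psi\cdot\nabla\Omega=0,\qquad \Omega=-\Delta\Psi,\qquad \nabla^\perp=(\partial_2,-\partial_1).\tag{1.1}$$
Every solution of $-\Delta\psi=F(\psi)$ is a steady state. If $\psi$ is periodic with respect to a lattice $\Gamma$, it is a steady state on each torus $\mathbb R^2/m\Gamma$. The question of its stability for large $m$ goes back to the work of Meshalkin and Sinai [MS61] on the sinusoidal shear flow.

For that flow the inviscid problem is completely understood. Latushkin, Li and Stanislavova [LLS04] bounded the number of unstable eigenvalues by the number of non-zero lattice points in a disk. Dullin and Marangell [DM21] showed, by separating variables and using Hill's determinant, that the bound is attained.

The upper bound holds much more generally, with the lattice points replaced by the negative directions of Arnold's quadratic form [LZ22]. However, a negative direction may belong to an eigenvalue on the imaginary axis instead of an unstable one. When the flow has a saddle such eigenvalues are embedded in the essential spectrum, and no ordinary differential equation is available to exclude them.

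Existing results for non-parallel flows therefore use additional structure. Friedlander, Vishik and Yudovich [FVY00] average rapidly oscillating flows, and Lin [Lin04] finds real eigenvalues under a parity condition. Liao, Lin and Zhu [LLZ23] prove modulational instability of the Kelvin–Stuart vortices using a reflection symmetry and explicit eigenfunctions. More general rows of cat's eyes are treated in [Coa26]. Cao-Labora, Colombo, Dolce and Ventura [CCDV26] prove instability of the Taylor–Green vortex with computer assistance, and Dahne and Jia [DJ26] study the linearised dynamics of the symmetric dipole. We know of no corresponding theorem for general doubly periodic arrays. Point vortices even suggest that there should be none, since the triangular lattice is stable [Tka66].

In this paper we prove such a theorem for the cellular flows of Definition 2.1. If the flow is Arnold stable on $\mathbb R^2/\Gamma$, or if its vorticity does not vanish on the separatrix network, then it is linearly unstable on $\mathbb R^2/m\Gamma$ for all large $m$ (Theorem 7.1). The instability is exponential as soon as Arnold's form is nondegenerate for a single Bloch parameter. In the Arnold stable case the upper bound is then attained for an open dense set of long waves (Theorem 7.2). We verify nondegeneracy for all strictly Arnold stable cellular flows with non-zero vorticity on the network. We also verify it for the hexagonal flow, which is nonlinearly orbitally stable on its own torus [WWZ26].

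The mechanism is resonance. Near a separatrix the period of the streamlines is unbounded, so a wave of any non-zero frequency resonates with infinitely many of them. It is a familiar principle that a mode of negative Krein signature becomes unstable when it couples to continuous spectrum, see for example [CPV05]. The coupling is usually assumed to be non-zero. Our main step, Theorem 5.2, proves that at each small frequency it can vanish for only boundedly many Bloch parameters. This rests on a unique continuation theorem across separatrices, together with Thomas's method of complex quasi-momenta [Tho73] and polynomially growing Floquet solutions as in [KP01].

Section 2 sets up the Bloch decomposition. Section 3 shows that neutral modes of small frequency are uniformly smooth. Section 4 contains the unique continuation theorem, and Section 5 the bound on neutral modes. In Section 6 we locate the eigenvalues that carry the negative directions, and in Section 7 we prove the main theorems. Nondegeneracy is checked in the appendices.

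## 2. Bloch decomposition of the linearised Euler equations

Let $\mathbb T=\mathbb R^2/\Gamma$, and let $\Gamma^*$ be the lattice of those $k$ for which $e^{ik\cdot x}$ is $\Gamma$-periodic.

**Definition 2.1.** A *cellular flow* is a real analytic $\Gamma$-periodic function $\psi$ such that

1. $\omega:=-\Delta\psi=F(\psi)$, where $F$ is analytic and $b:=F'(\psi)>0$;
2. all critical points of $\psi$ are nondegenerate;
3. some level set of $\psi$ in $\mathbb R^2$ has a $\Gamma$-invariant connected component $\Sigma_0$.

We call $\Sigma_0$ the *network* and write $\omega_0$ for the value of $\omega$ on it. The components of its complement are the *cells*. They are bounded, simply connected and finite in number modulo $\Gamma$. In each cell $C$ we fix a point $x_C$, compatibly with lattice translations.

Condition 3 says that all regular streamlines are closed. It is automatic when $\psi$ has a rotational symmetry of order at least three, because an unbounded regular streamline would cross its rotated image. In condition 1 it is enough that $F'$ has no zero, since $\int_{\mathbb T} F'(\psi)|\nabla\psi|^2=\int_{\mathbb T}\omega^2$.

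Put $u=\nabla^\perp\psi$ and $X=u\cdot\nabla$, and let $\Phi_t$ be the flow of $u$. For $\theta\in\mathbb R^2$ let $L^2_\theta$ consist of the locally square integrable $f$ for which $e^{-i\theta\cdot x}f$ is periodic. The inner product $\langle f,g\rangle$ is the mean of $f\bar g$, and the Fourier coefficients are $\hat f(k)$, $k\in\theta+\Gamma^*$. For $\theta\notin\Gamma^*$, or for $\theta=0$ and $f$ of mean zero, set
$$\phi_f=(-\Delta)^{-1}f,\qquad v_f=\nabla^\perp\phi_f,\qquad w_f=f/b-\phi_f .$$
The linearisation of (1.1) is $f_t=Af$, where
$$Af=-bXw_f=-\operatorname{curl}\operatorname{div}(u\otimes v_f+v_f\otimes u).\tag{2.1}$$
We write $A_\theta$ for this operator on $L^2_\theta$. It is a compact perturbation of the skew-adjoint operator $-X$, so its spectrum off the imaginary axis consists of eigenvalues of finite multiplicity. Those with positive real part are called *unstable*. The linearisation on $\mathbb R^2/m\Gamma$ is the direct sum of the $A_\theta$ with $\theta\in m^{-1}\Gamma^*/\Gamma^*$.

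Let $\Pi$ denote the time average over closed streamlines. It is the orthogonal projection onto $\ker X$. The space $Y_\theta=\ker\Pi\subset L^2_\theta$ of isovortical perturbations contains the range of $A_\theta$. On $Y_\theta$ the linearised flow preserves Arnold's form [AK98]
$$Q(f,g)=\langle w_f,g\rangle,\qquad Q(f):=Q(f,f)=\langle f/b,f\rangle-\|v_f\|^2 ,$$
which is a negative multiple of the second variation of the energy.

Let $n(\theta)$ be the number of negative squares of $Q$ on $Y_\theta$. Let $Z_\theta$ be its null space, and $n_0(\theta)=\dim Z_\theta$. A function $f\in Y_\theta$ lies in $Z_\theta$ exactly when $Xw_f=0$, so
$$Z_\theta=Y_\theta\cap\ker A_\theta.\tag{2.2}$$
The sum $n+n_0$ is at most the number of $k\in\theta+\Gamma^*$ in the disk $|k|^2\le\max b$. In particular it is bounded.

**Definition 2.2.** The flow is *Arnold stable* if $Q\ge0$ on $Y_0$. It is *strictly Arnold stable* if in addition $Z_0$ is spanned by the translations $\partial_1\omega,\partial_2\omega$. It is *nondegenerate* if $Z_\theta=0$ for at least one $\theta\notin\Gamma^*$.

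**Lemma 2.3.** *There is an open dense set $\mathcal G\subset\mathbb R^2\setminus\Gamma^*$ on which $n$ and $n_0$ are locally constant. If the flow is nondegenerate then $n_0=0$ on $\mathcal G$.*

*Proof.* The numbers $n$ and $n_0$ count the eigenvalues greater than $1$ and equal to $1$ of the compact self-adjoint operator
$$(1-\Pi)\,b^{1/2}(-\Delta)^{-1}b^{1/2}\,(1-\Pi).$$
After conjugation by $e^{i\theta\cdot x}$ this depends analytically on $\theta$, because $\Pi$ is conjugated by the function $e^{i\theta\cdot(x-x_C)}$ and $x-x_C$ is bounded. So $n$ and $n+n_0$ are semicontinuous, bounded and integer valued, which gives the first claim. The set where $n_0>0$ is locally the zero set of an analytic function. Hence it is either all of $\mathbb R^2\setminus\Gamma^*$ or has empty interior. ∎

Put $L=-\Delta-b$. If $Af=i\sigma f$ with $\sigma$ real, then $\phi=\phi_f$ and $w=w_f$ satisfy
$$L\phi=bw,\qquad (X+i\sigma)w=-i\sigma\phi.\tag{2.3}$$

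We also need the local geometry of the streamlines. Let $\Sigma$ be a component of a level set, other than a centre, and put $h=\psi-\psi|_\Sigma$. If $\Sigma$ contains a saddle we call it a separatrix. By Moser's normal form [Mos56], near each saddle there are analytic coordinates in which
$$h=\xi\eta,\qquad X=\mu(h)(\xi\partial_\xi-\eta\partial_\eta),\qquad\mu>0.\tag{2.4}$$
For small $\delta_0$ the part of $\{0<|h|<\delta_0\}$ adjacent to $\Sigma$ is a union of annuli $\mathcal A_j$. Each is filled by closed streamlines $\gamma_j(h)$ of period $T_j(h)$, and the area element is $|dh\,dt|$. If $g$ is analytic near $\Sigma\cap\overline{\mathcal A_j}$, then
$$\oint_{\gamma_j(h)}g\,dt=\alpha(h)+\beta(h)\log|h|\tag{2.5}$$
with $\alpha,\beta$ analytic at $0$. This follows by integrating the monomials $\xi^p\eta^q$ in (2.4). For regular $\Sigma$ we have $\beta=0$. For a separatrix and $g=1$ we have $\beta(0)<0$. In that case $T_j\asymp|\log|h||$, and $T_j$ can be used as a coordinate in place of $\log|h|$.

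## 3. Resonant streamlines

A streamline of period $T$ is resonant if $\sigma T\in2\pi\mathbb Z$. Each resonant streamline imposes a solvability condition on (2.3). We show that these conditions force smoothness, uniformly as $\sigma\to0$.

**Proposition 3.1.** *There is $\sigma_0>0$ with the following property. For every $k$ and every disk $D$ there are a disk $D'$ and a constant $C$ such that*
$$\|\phi\|_{C^k(D)}\le C\|\phi\|_{C^{3/4}(D')}$$
*for all solutions $\phi,w\in L^2_{\rm loc}(\mathbb R^2)$ of (2.3) with $0<|\sigma|\le\sigma_0$.*

*Proof.* Note that $\phi\in H^2_{\rm loc}\subset C^{3/4}_{\rm loc}$. All estimates below are local and uniform in $\sigma$, and the domain may grow from one estimate to the next.

Let $q(T)=\sigma/(1-e^{-i\sigma T})$. Integrating (2.3) around a streamline gives, almost everywhere,
$$w(x)=-iq(T)\int_0^Te^{-i\sigma t}\phi(\Phi_{-t}x)\,dt.\tag{3.1}$$
Outside small neighbourhoods of the separatrices the period is smooth, also at the centres, and bounded by some $T_0$. We take $\sigma_0=\min(1,\pi/T_0)$. In this region (3.1) bounds every Hölder norm of $w$ by the same norm of $\phi$.

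If $T_*$ is the nearest pole of $q$, then $q(T)-1/(i(T-T_*))$ and all its derivatives are uniformly bounded. This gives the following *division estimate* on unit intervals of the $T$-axis. If $J$ vanishes at the poles, then $J\in C^{3/4}$ implies $qJ\in L^3$, and $J\in C^{a+1}$ implies $qJ\in C^a$.

*Step 1: a first bound.* Consider an annulus adjacent to a separatrix. Let $x_T$ be the point of period $T$ on a fixed transversal to an edge, and let $J(T)$ be the integral in (3.1) at $x_T$. By (2.4), $|\partial_T\Phi_{-t}x_T|\le C$ for $0\le t\le T+1$. Hence on unit intervals
$$\|J\|_{C^{3/4}}\le CT\|\phi\|_{C^{3/4}} .$$
Along the streamline, $|w|$ differs from $|w(x_T)|$ by at most $T\|\phi\|_\infty$. Since $w\in L^2$, the function $J$ must vanish at the poles of $q$. As $|dh/dT|$ decays exponentially, the division estimate bounds $w$ in $L^3$. Therefore $\phi$ is bounded in $W^{2,3}\subset C^{4/3}$.

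*Step 2: the elliptic equation.* Let $\mathcal C^r_\nu$ be the space of functions that are $C^r$ away from the saddles, and near each saddle have the form $p+R$. Here $p$ is a polynomial of degree less than $\nu$ and, with the saddle as origin,
$$\|R(\rho\,\cdot)\|_{C^r(1/2\le|x|\le2)}\le C\rho^\nu\quad\text{for small }\rho.$$
We use only exponents $a>0$ with $2a\notin\mathbb Z$. Then $\mathcal C^a_{2a}\subset C^a$, and
$$\Delta\phi\in\mathcal C^a_{2a}\quad\Longrightarrow\quad\phi\in\mathcal C^{a+2}_{2a+2}.\tag{3.2}$$
Indeed, $p$ is the Laplacian of a polynomial. For $R$, take the Newtonian potential and subtract from the kernel its Taylor polynomial of degree less than $2a+2$. The result is $O(|x|^{2a+2})$, and rescaled Schauder estimates give (3.2).

*Step 3: local solutions of the transport equation.* Suppose that $\phi\in\mathcal C^{a+1}_{2a}$ and let $a'<a$. We write $r=O_l(|h|^a)$ if the $C^l$ norm of $r$ in the variable $\log|h|$ is at most $C|h|^a$ on unit intervals.

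At a saddle $P$ write $\phi=p+R$ in the coordinates (2.4). Let $p_P(h)$ collect the terms of $p$ that are powers of $\xi\eta$. Its degree in $h$ is less than $a$. We construct a solution of
$$(X+i\sigma)g_P=-i(\phi-p_P).\tag{3.3}$$
A monomial $\xi^j\eta^k$ with $j\ne k$ is simply divided by $i\sigma+(j-k)\mu(h)$, which is bounded away from zero.

Split $R$ into dyadic pieces $R_\rho$ supported where $|x|\asymp\rho$. Let $g_\rho$ be the solution with right hand side $-iR_\rho$ that vanishes on the diagonals $|\xi|=|\eta|$. For $\xi\ge|\eta|$ it is
$$g_\rho=-\frac i{\mu(h)}\int_{\sqrt{|h|}}^\xi (s/\xi)^{i\sigma/\mu(h)}R_\rho(s,h/s)\,\frac{ds}s ,$$
and the other three regions are alike. It is supported where $|h|\le C\rho^2$ and $|x|\ge\rho/C$. Where $|x|\asymp\rho_1$, its $C^{a+1}$ norm in the variables $(\xi/\rho_1,h/\rho^2)$ is $O(\rho^{2a})$. Its $C^{a'}$ norm in the variable $x/\rho_1$ is therefore $O(\rho^{2a}(\rho_1/\rho)^{2a'})$. Summing over $\rho$ gives $g_P\in\mathcal C^{a'}_{2a'}$.

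On a fixed transversal to an axis, subtract from each $g_\rho$ its Taylor polynomial in $h$ of degree less than $a$. Summing separately over $\rho^2>|h|$ and $\rho^2\le|h|$ shows that
$$g_P=(\text{polynomial of degree less than }a)+O_{a+1}(|h|^a).\tag{3.4}$$
We extend $g_P$ along the edges leaving $P$ by solving (3.3), which preserves (3.4). Then
$$w_P=-p_P+\sigma g_P$$
solves the transport equation in (2.3).

*Step 4: matching.* For an edge $e$ from $P$ to $P'$, fix a transversal $\{\eta=\text{const}\}$ near $P'$. On it,
$$w_P-w_{P'}=\pi_e(h)+\sigma r_e(h),\qquad \deg\pi_e<a,\qquad r_e=O_{a+1}(|h|^a).$$
This difference plays the role of a Melnikov function. Let $c_e(h)$ be the value of $w-w_{P'}$ on the transversal.

Suppose that the streamline through this point follows the edges $e_1=e,e_2,\dots,e_l$. Let $t_j\in[0,T)$ be the travel time from the $j$-th transversal to the first. Between transversals $w-w_P$ solves the homogeneous equation, so going once around gives
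$$(1-e^{-i\sigma T})\,c_e=\sum_j e^{-i\sigma t_j}(\pi_{e_j}+\sigma r_{e_j}).\tag{3.5}$$
Here $t_j=\kappa_jT+\text{const}+o(1)$ as $h\to0$. The numbers $\kappa_j\in[0,1)$ are distinct, because the streamline passes a saddle between consecutive transversals.

Since $w\in L^2$, the right hand side of (3.5) vanishes when $|\sigma|T=2\pi m$. Divide it by the lowest power of $h$ occurring in the $\pi_{e_j}$, if there is one. We obtain a non-trivial linear combination of the sequences $e^{\mp2\pi im\kappa_j}$ that tends to zero as $m\to\infty$. This is impossible, so all the $\pi_{e_j}$ vanish.

It follows that $c_e=q(T)\sum_j e^{-i\sigma t_j}r_{e_j}$, and the division estimate gives $c_e=O_a(|h|^a)$. Up to the next transversal we have
$$w=w_{P'}+c_e(h)e^{-i\sigma t}.$$
Near $P'$ the last term is $O(|\xi\eta|^a)$ in the $C^a$ norm with respect to $(\log|\xi|,\log|\eta|)$. Extended by zero to the axes, it belongs to $\mathcal C^a_{2a}$. Likewise it is $C^a$ across the edges. Hence $w\in\mathcal C^{a'}_{2a'}$.

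By (3.2), the assumption of Step 3 now holds with $a$ replaced by $a'+1$. By Step 1 it holds for $a=1/3$. Iteration completes the proof. ∎

## 4. A unique continuation theorem

For $\sigma\ne0$, averaging (2.3) gives $\Pi(w+\phi)=0$. Limits of neutral modes as $\sigma\to0$ are therefore smooth solutions of
$$L\phi=bw,\qquad w=-\Pi\phi.\tag{4.1}$$
We show that $w$ is determined by its Taylor series on a separatrix. Because $\Pi$ is nonlocal and singular there, this requires precise information on how two streamlines interact.

Fix $\Sigma$ and two adjacent annuli $\mathcal A_j,\mathcal A_k$, possibly equal. Let $E$ be the Dirichlet Green's function of $L$ on a large disk containing their closures, with radius chosen so that $0$ is not an eigenvalue. It is analytic off the diagonal. Near the diagonal it has Hadamard's form
$$E=R\log|x-x'|^2+R_0\tag{4.2}$$
with $R,R_0$ analytic [Gar64, Chapter 5]. Define
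$$K_{jk}(h,h')=\oint_{\gamma_j(h)}\oint_{\gamma_k(h')}E(x,x')\,dt'\,dt.$$

**Lemma 4.1.** *Let $\delta_0$ be small and $0<|h|,|h'|<\delta_0$. For $|h|>|h'|$ we have $|K_{jk}|\le C|h'|^{-1/2}$. For $|h|<|h'|$ we have*
$$K_{jk}=\alpha(h,h')+\beta(h,h')\log|h| ,$$
*where $\alpha$ and $\beta$ are holomorphic in $h$ on the whole disk $|h|<|h'|$ and bounded there by $C|h'|^{-1/2}$. If $\Sigma$ is regular then $\beta=0$.*

It is essential that the radius is exactly $|h'|$, and not a fraction of it.

*Proof.* We regard $z=x_1+ix_2$ and $\zeta=x_1-ix_2$ as independent complex variables. At a regular real point $\psi_\zeta\neq0$. The nearby complex level curves are then graphs over $z$, and $dt$ is a holomorphic multiple of $dz$.

At a saddle $\psi_{\zeta\zeta}\ne0$, because $\det D^2\psi=4(\psi_{z\zeta}^2-|\psi_{\zeta\zeta}|^2)<0$. Apply the Morse lemma in $\zeta$ with parameter $z$, and then apply it to the critical value as a function of $z$. This gives holomorphic coordinates $(s,y)$ in which
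$$h=s^2-y^2,$$
and $s$ is a function of $z$ alone. The level curves are double covers of the $s$-plane branched at $\pm\sqrt h$, and $dt$ is a holomorphic multiple of $ds/y$. The real streamlines avoid $y=0$.

Cut $\Sigma$ by analytic transversals into small arcs and small crosses around the saddles. We require that any two pieces which meet lie in one of the charts above, and that (4.2) holds there. Then $K_{jk}$ is a finite sum of integrals over pairs of arcs. For pieces that do not meet, $E$ is holomorphic in a fixed complex neighbourhood. For pieces that meet, write
$$\log|x-x'|^2=\log(z-z')+\log(\zeta-\zeta'),$$
with continuous branches on the product of the two disjoint arcs. The two terms are treated in the same way, with $z$ and $\zeta$ exchanged. So we consider only the first of them and the holomorphic terms.

Let $|h|<|h'|$. We continue these integrals along $e^{i\vartheta}h$, $|\vartheta|\le4\pi$. Let $\chi$ equal $1$ on $[0,|h|]$, vanish on $[|h'|,\infty)$, and be linear in between. Parametrise each transversal by the level, as $z=p(\lambda)$, so that $p$ is biholomorphic near $\lambda=0$. Define an isotopy of the $z$-plane by
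$$p(\lambda)\mapsto p\big(e^{i\vartheta\chi(|\lambda|)}\lambda\big)\quad\text{near each transversal},\qquad s\mapsto e^{i\vartheta\chi(|s|^2)/2}s\quad\text{near each saddle},$$
and by the identity elsewhere.

The isotopy carries the end points and branch points of level $h$ to those of level $e^{i\vartheta}h$. It fixes those of level $h'$. The images of the two arcs therefore lift, continuously in $\vartheta$, to the complex curves of levels $e^{i\vartheta}h$ and $h'$. The lifts stay within $O(\sqrt{\delta_0})$ of the real arcs, and their $z$-projections stay disjoint. By Cauchy's theorem the integrals over them give the analytic continuation.

The deformed arcs form a globally subanalytic family with parameters $(h,h',\vartheta)$. Their intersections with lines therefore have a uniformly bounded number of components [vdDM96]. By Crofton's formula, their length inside any disk of radius $r$ is at most $Cr$. Uniform finiteness also bounds the number of times $z-z'$ becomes real as $\vartheta$, or one of the two points, varies. Hence $\arg(z-z')$ is bounded.

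The worst term is thus at most
$$C\iint\frac{1+|\log|s-s'||}{|s^2-e^{i\vartheta}h|^{1/2}\,|s'^2-h'|^{1/2}}\,|ds|\,|ds'| .$$
The length bound gives $\int|s^2-e^{i\vartheta}h|^{-3/4}|ds|\le C|h|^{-1/4}$, and it bounds the numerator in $L^3$. By Hölder's inequality,
$$|K_{jk}(e^{i\vartheta}h,h')|\le C|hh'|^{-1/6}.\tag{4.3}$$
For $\vartheta=0$ no deformation is needed, so (4.3) also holds when $|h|>|h'|$. This is the first claim.

For fixed $h'$ the inner integral in $K_{jk}$ is analytic near $\Sigma$. So $K_{jk}$ has the form (2.5) for very small $h$, and there
$$2\pi i\,\beta=K_{jk}(e^{2\pi i}h,h')-K_{jk}(h,h').$$
This formula continues $\beta$, and then $\alpha$, to $|h|<|h'|$. Both are single valued, because they are so near $0$. Finally, (4.3) bounds them by $C|h'|^{-1/2}$ on $|h'|/2<|h|<|h'|$, and the maximum principle gives the same bound inside. ∎

**Lemma 4.2.** *Let $\phi,w$ be a smooth solution of (4.1) on $\mathbb R^2$ with $|w|$ periodic. If $w$ vanishes to infinite order on $\Sigma$, then it vanishes near $\Sigma$.*

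*Proof.* Write $w=G_j(h)$ on $\mathcal A_j$. For $\delta<\delta_0$ and an integer $l\ge1$ put
$$M_l=\sup_j\ \sup_{0<|h|\le\delta}|G_j(h)|\,(\delta/|h|)^l .$$
By periodicity only finitely many $j$ matter, so $M_l$ is finite.

Fix such a $j$. Subtract from $\phi$ the potentials of $bw$ over those annuli $\mathcal A_k$ whose closures meet $\overline{\mathcal A_j}$, using a disk that contains them all. The difference $\phi_0$ satisfies $L\phi_0=0$ near $\Sigma\cap\overline{\mathcal A_j}$, so it is analytic there. Regarding $b$ as a function of the level, (4.1) becomes
$$-T_j(h)G_j(h)=\oint_{\gamma_j(h)}\phi_0\,dt+\sum_k\int K_{jk}(h,h')\,b(h')G_k(h')\,dh'.\tag{4.4}$$

Suppose that $\alpha$ is bounded and holomorphic in $|h|<\rho$, and let $\alpha_l$ be its Taylor polynomial of degree less than $l$. The integral
$$\frac1{2\pi i}\oint_{|\lambda|=\rho}\frac{\alpha(\lambda)(h/\lambda)^l}{\lambda-h}\,d\lambda$$
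equals $\alpha-\alpha_l$ for $|h|<\rho$, and $-\alpha_l$ for $|h|>\rho$. Together with Lemma 4.1 this gives, for $|h|\ne|h'|$,
$$\big|K_{jk}-\alpha_l-\beta_l\log|h|\big|\le C\,T_j(h)\Big|\frac h{h'}\Big|^l\,|h'|^{-1/2}\Big(1+\log_+\frac{|h'|}{\big||h|-|h'|\big|}\Big),$$
with $C$ independent of $l$. For $|h|\le\delta$, the integral of the product of the last two factors over $|h'|<\delta$ is $O(\sqrt\delta)$. For $|h'|\ge\delta$ we use $|h/h'|\le|h|/\delta$. To the term with $\phi_0$ we apply (2.5) and Cauchy's estimates, with $\delta$ below the radius of convergence.

The right hand side of (4.4) is therefore $P_1(h)+P_2(h)\log|h|$, with polynomials of degree less than $l$, plus an error of size at most
$$(C\sqrt\delta\,M_l+C_\delta)\,T_j(h)\,(|h|/\delta)^l .$$
The integrals defining the coefficients of $P_1$ and $P_2$ converge because the $G_k$ vanish to infinite order. The left hand side of (4.4) also vanishes to infinite order, so $P_1=P_2=0$. Hence
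$$M_l\le C\sqrt\delta\,M_l+C_\delta .$$
For small $\delta$ this bounds $M_l$ independently of $l$. Letting $l\to\infty$ gives $G_j=0$ for $|h|<\delta$. ∎

We call a finite-dimensional space of functions on $\mathbb R^2$ a *Floquet space* if the lattice translations preserve it and have only eigenvalues of modulus one on it.

**Theorem 4.3.** *If $\phi$ belongs to a Floquet space of smooth solutions of (4.1), then the corresponding $w$ is $\Gamma$-periodic.*

*Proof.* The function $w$ is a smooth first integral. By (2.4) its Taylor series at a saddle is a series in $h$. Near a regular point $w$ is a smooth function of $h$. So along each component $\Sigma$ it has one and the same expansion in powers of $h$. Since $\Sigma_0$ is connected and invariant, $w(\cdot+\gamma)-w$ vanishes to infinite order on $\Sigma_0$ for every $\gamma\in\Gamma$.

Consider those $w$, coming from the given space, that vanish to infinite order on $\Sigma_0$. They form a Floquet space. If it is non-zero, it contains a joint eigenvector $w$ of the translations, and then $|w|$ is periodic.

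Let $\mathcal O$ be the interior of the zero set of this $w$. By Lemma 4.2 it contains $\Sigma_0$. At a boundary point of $\mathcal O$ other than a centre, $w$ vanishes to infinite order. It then does so on the whole level component through that point, and Lemma 4.2 puts the point in $\mathcal O$. So the boundary of $\mathcal O$ consists of centres only. The plane without the centres is connected, and hence $w=0$. This contradiction shows that all the differences $w(\cdot+\gamma)-w$ vanish. ∎

## 5. A Fermi curve

Theorem 4.3 removes the nonlocal term from lattice differences of solutions. What remains is a periodic Schrödinger equation with a side condition. Fix a centre $x_*$.

**Lemma 5.1.** *Let $\mathcal F$ be the space of solutions of $L\phi=0$ that belong to some Floquet space and vanish on $x_*+\Gamma$. Then $\dim\mathcal F<\infty$.*

*Proof.* For $\theta\in\mathbb C^2$ define the Fredholm operator
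$$\mathcal L(\theta):H^2(\mathbb T)\to L^2(\mathbb T)\oplus\mathbb C,\qquad \mathcal L(\theta)g=\big(e^{-i\theta\cdot x}L(e^{i\theta\cdot x}g),\ g(x_*)\big).$$
Let $\mathcal B$ be the set where it is not injective. Locally, multiplication on both sides by invertible holomorphic operator functions brings $\mathcal L$ to the form $\mathrm{Id}\oplus M(\theta)$, with $M$ a finite matrix. So $\mathcal B$ is an analytic set, defined by the maximal minors of $M$. It is $\Gamma^*$-invariant.

We first show that $\mathcal B$ is discrete. Put $\tau=|\operatorname{Im}\theta|$ and $\theta_\pm=\operatorname{Re}\theta\pm(\operatorname{Im}\theta)^\perp$. For $k\in\Gamma^*$,
$$|(k+\theta)\cdot(k+\theta)|=|k+\theta_+|\,|k+\theta_-|\ge\tau\min_\pm|k+\theta_\pm|.$$
Let $\rho$ be one third of the minimal distance in $\Gamma^*$. Suppose that one of $\theta_\pm$ is farther than $\rho$ from $\Gamma^*$. Then the symbol is at least $\rho\tau$ for all $k$, with at most one exception $k_0$. A function $g\in\ker\mathcal L(\theta)$ then satisfies
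$$\sum_{k\ne k_0}|\hat g(k)|\le\frac{\|\hat b\|_{\ell^1}}{\rho\tau}\sum_k|\hat g(k)|.$$
For large $\tau$ the factor on the right is less than $1/2$, and $g(x_*)=0$ forces $g=0$.

For large $\tau$, therefore, $\mathcal B$ lies in the disjoint compact sets on which both $\theta_+$ and $\theta_-$ are within $\rho$ of given lattice points. It follows that $\tau$ is bounded on each connected component of $\mathcal B/\Gamma^*$. These components are compact analytic subsets of $\mathbb C^2/\Gamma^*\cong(\mathbb C\setminus\{0\})^2$, and so they are points.

An element of $\mathcal F$ is a finite sum of elements of $\mathcal F$ of the form $e^{i\theta_0\cdot x}g(x,x)$. Here $\theta_0$ is real, and $g(x,y)$ is periodic in $x$ and polynomial in $y$. A polynomial that vanishes on a lattice is zero, so the two conditions defining $\mathcal F$ become
$$\mathcal L(\theta_0-i\nabla_y)g=0 .$$
If $g\ne0$, its terms of highest degree show that $\theta_0\in\mathcal B$. This leaves finitely many $\theta_0$ modulo $\Gamma^*$.

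By the Nullstellensatz and Cramer's rule, near such a $\theta_0$ there are holomorphic operator functions $B_1,B_2$ and an integer $l$ with
$$B_j(\theta)\mathcal L(\theta)=(\theta-\theta_0)_j^{\,l}\,\mathrm{Id}.$$
Power series in $\nabla_y$ act on $g$ as finite sums, so $\partial_{y_j}^lg=0$ for $j=1,2$. The degree of $g$ is thus bounded. Its coefficients are determined successively, up to elements of the finite-dimensional space $\ker\mathcal L(\theta_0)$. ∎

**Theorem 5.2.** *For every cellular flow there is an integer $d$ such that, whenever $0<|\sigma|\le\sigma_0$, the number $i\sigma$ is an eigenvalue of $A_\theta$ for at most $d$ values of $\theta\notin\Gamma^*$ modulo $\Gamma^*$. Here $\sigma_0>0$ may have to be decreased.*

*Proof.* Let $d_0<\infty$ be the dimension of the space of periodic solutions of $L\phi+b\Pi\phi=0$, and put $d=d_0+2\dim\mathcal F$. Suppose that for a sequence of non-zero $\sigma\to0$ there are $d+1$ such values of $\theta$. The corresponding stream functions span a Floquet space $V_\sigma$ of solutions of (2.3), of dimension $d+1$.

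On $V_\sigma$, each of the two generating translations satisfies a monic polynomial of degree $d+1$ with roots on the unit circle. So there is a disk $D_0$, independent of $\sigma$, such that
$$\|\phi\|_{C^{3/4}(D')}\le C_{D'}\|\phi\|_{C^{3/4}(D_0)}$$
for all disks $D'$ and all $\phi\in V_\sigma$. By Proposition 3.1 and interpolation on $D_0$, every local $C^k$ norm on $V_\sigma$ is uniformly bounded by the $L^2(D_0)$ norm.

Bases that are orthonormal in $L^2(D_0)$ therefore converge in $C^\infty_{\rm loc}$ along a subsequence. The limit spans a Floquet space $V$ of smooth solutions of (4.1), of dimension $d+1$.

Let $\phi\in V$ and $\phi'=\phi(\cdot+\gamma)-\phi$. By Theorem 4.3, $L\phi'=0$ and $\Pi\phi'=0$. Shrinking a streamline to a centre shows that $\phi'$ vanishes at every centre, so $\phi'\in\mathcal F$. Taking for $\gamma$ the two generators of $\Gamma$ gives a linear map $V\to\mathcal F\oplus\mathcal F$. Its kernel consists of periodic solutions. Hence $\dim V\le d$, a contradiction. ∎

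## 6. The roots of negative type

We now identify the eigenvalues that carry the negative directions of $Q$. Throughout, $\theta$ lies in a bounded fundamental domain of $\Gamma^*$ centred at the origin.

A function $f\in Y_\theta$ has zero integral over each cell. Together with (2.1) this gives, uniformly in $\theta$,
$$|\hat f(\theta)|\le C|\theta|\,\|f\|,\qquad \|v_f\|_{H^1}+\|v_{Af}\|\le C\|f\|,\qquad|\widehat{Af}(\theta)|\le C|\theta|^2\|f\|.\tag{6.1}$$
In particular $Q$ is uniformly bounded on $Y_\theta$. Also, $Q(f)\le0$ implies $\|f\|\le C\|v_f\|$.

This yields a *compactness property*. Let $\theta_j\to\theta$, and let $f_j\in Y_{\theta_j}$ satisfy $Q(f_j)\le0$ and $\|v_{f_j}\|=1$. Then a subsequence converges weakly in $L^2_{\rm loc}$ to some $f\in Y_\theta$. Suppose that $\theta\ne0$, or that $\theta=0$ and $\hat f_j(\theta_j)=o(|\theta_j|)$. Then the velocities converge strongly. Hence $\|v_f\|=1$, $Q(f)\le0$, and $Af_j\to Af$ as distributions.

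We use Pontryagin's theorem [IKL82]. It states that a self-adjoint operator in a Pontryagin space with $n$ negative squares has an $n$-dimensional non-positive invariant subspace, contained in its domain, on which the spectrum lies in the closed upper half plane.

The operator $A_\theta$ generates a group of isometries of the Pontryagin space $(Y_\theta/Z_\theta,Q)$, so the theorem applies to $iA_\theta$. We obtain an invariant subspace $N_\theta\supset Z_\theta$ on which $Q\le0$ and the spectrum of $A_\theta$ lies in the closed right half plane. Its dimension is $n+n_0$, which is the largest possible for a non-positive subspace. By (6.1), the norm of $A_\theta$ on $N_\theta$ is uniformly bounded. We call the $n(\theta)$ eigenvalues of $A_\theta$ on $N_\theta/Z_\theta$ the *roots* at $\theta$.

**Lemma 6.1.** *The roots do not depend on the choice of $N_\theta$, and they depend continuously on $\theta\in\mathcal G$. The roots with positive real part are exactly the unstable eigenvalues of $A_\theta$, with their algebraic multiplicities.*

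*Proof.* Generalised eigenspaces for $\lambda$ and $\lambda'$ are $Q$-orthogonal unless $\lambda+\bar\lambda'=0$. So those for distinct eigenvalues in the closed right half plane are orthogonal, and $Q$ vanishes on the unstable ones. The latter lie in $Y_\theta$, and by maximality they lie in $N_\theta$. Suppose that two choices of $N_\theta$ had parts of different dimension at some $\lambda$. Exchanging these parts would give a non-positive subspace of dimension greater than $n+n_0$, which is impossible.

Now let $\theta_j\to\theta$ in $\mathcal G$. Choose bases of $N_{\theta_j}$ with orthonormal velocities. Along a subsequence the bases converge weakly and the matrices of $A$ converge. By the compactness property the limit is an admissible choice of $N_\theta$. So the characteristic polynomials converge. ∎

**Proposition 6.2.** *There is an open dense subset $\mathcal G'\subset\mathcal G$ on which no root has the form $i\sigma$ with $0<|\sigma|\le\sigma_0$.*

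*Proof.* Given an open subset of $\mathcal G$, choose a point in it at which the number of distinct non-zero roots is maximal. On a small disk about that point, these roots are continuous non-vanishing functions $\lambda_j(\theta)$. The set where $\lambda_j\in i[-\sigma_0,\sigma_0]$ is closed. It contains no disk, because a continuous real function on a disk has an infinite level set, which Theorem 5.2 excludes. So the union of these finitely many sets is nowhere dense. ∎

It remains to find a small root. The first lemma moves single cells rigidly and takes a trace, as in Earnshaw's theorem.

**Lemma 6.3.** *For every cellular flow and every $\theta\notin\Gamma^*$ we have $n(\theta)\ge1$.*

*Proof.* Let $g_C\in L^2_\theta$ equal $\omega-\omega_0$ on the cell $C$ and vanish outside the translates of $C$. It is Lipschitz. The functions $f_j=\partial_jg_C$ lie in $Y_\theta$, because $u$ has zero time average on closed streamlines. We have $\|v_{f_1}\|^2+\|v_{f_2}\|^2=\|g_C\|^2$ and $\int_C|\nabla\omega|^2/b=\int_C\omega(\omega-\omega_0)$. Therefore
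$$Q(f_1)+Q(f_2)=\frac{\omega_0}{|\mathbb T|}\int_C(\omega-\omega_0).\tag{6.2}$$
The sum of the right hand sides over the cells modulo $\Gamma$ is $-\omega_0^2$. This proves the lemma when $\omega_0\ne0$.

Let $\omega_0=0$ and suppose that $Q\ge0$ on $Y_\theta$. Then $f_1,f_2\in Z_\theta$, so each $w_{f_j}$ is a first integral. The cell across an edge of $C$ is not a translate of $C$, since $h$ has the opposite sign near its boundary. So $w_{f_j}$ equals $\partial_j\psi-\phi_{f_j}$ on one side of the edge and $-\phi_{f_j}$ on the other. Both expressions are continuous, and so they are constant along the edge. Thus $\nabla\psi$ is constant along the edge. It vanishes at the end points, which is a contradiction. ∎

For $r\in Y_0$ let $r^\theta\in Y_\theta$ be the function equal to $e^{i\theta\cdot x_C}r$ on each cell $C$. Define
$$I(r)=\frac1{|\mathbb T|}\sum_{C\bmod\Gamma}\int_Cx\,r\,dx .$$
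As $\theta\to0$,
$$r^\theta=e^{i\theta\cdot x}r+O(|\theta|)\|r\|,\qquad\widehat{r^\theta}(\theta)=-i\theta\cdot I(r)+O(|\theta|^2)\|r\|.\tag{6.3}$$
Put $e=\theta/|\theta|$ and $f_L=(\partial_e\omega)^\theta$. This is a longitudinal displacement of the cells, and $I(\partial_e\omega)=\omega_0e$. Since $\partial_e\omega/b=\partial_e\psi$, the function $w_{f_L}$ equals $-|\theta|^{-2}\hat f_L(\theta)e^{i\theta\cdot x}+O(|\theta|)$ in $L^2$. Hence, for $f\in Y_\theta$,
$$Q(f,f_L)=-|\theta|^{-2}\hat f(\theta)\overline{\hat f_L(\theta)}+O(|\theta|)\|f\|,\qquad Q(f_L)=-\omega_0^2+O(|\theta|).\tag{6.4}$$

**Lemma 6.4.** *Let $\theta\to0$. If the flow is Arnold stable, then all roots tend to zero. If $\omega_0\ne0$, then the smallest modulus of a root tends to zero.*

*Proof.* Let the flow be Arnold stable, and suppose that roots $\lambda_j$ at $\theta_j\to0$ converge to $\lambda\ne0$. Take eigenvectors $f_j\in N_{\theta_j}$ with $\|v_{f_j}\|=1$. By (6.1), $\hat f_j(\theta_j)=O(|\theta_j|^2)$. The compactness property gives a non-zero $f\in Y_0$ with $Q(f)\le0$ and $Af=\lambda f$. Since $Q\ge0$ on $Y_0$, we have $f\in Z_0$ and $Af=0$, a contradiction.

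Now let $\omega_0\ne0$, and suppose that along a sequence $\theta\to0$ all roots stay away from zero. Then $N_\theta=Z_\theta\oplus N'$ with $N'=AN_\theta$. On $N'$ the operator $A$ and its inverse are uniformly bounded. For $f\in N'$, (6.1) therefore gives
$$|\hat f(\theta)|\le C|\theta|^2\|f\| .$$
Since $Q(f)\le0$, it follows that $\|f\|\le C\|f\|_{H^{-1}}$ on $N'$. Applying this to $Af=-bX(1-\Pi)w_f$ gives
$$\|f\|\le C\|(1-\Pi)w_f\|,\qquad f\in N'.\tag{6.5}$$

By (6.4) the functional $Q(\cdot,f_L)$ has norm $O(|\theta|)$ on $N'$. By (6.5) it can be written there as $\langle(1-\Pi)w_f,r\rangle=Q(f,r)$, with $r\in Y_\theta$ and $\|r\|=O(|\theta|)$. Then $f_L-r$ is $Q$-orthogonal to $N_\theta$, and $Q(f_L-r)<0$ for small $\theta$. This contradicts the maximality of $N_\theta$. ∎

## 7. Returning to Euler's equations

**Theorem 7.1.** *Let $\psi$ be a cellular flow that is Arnold stable or has $\omega_0\ne0$.*

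1. *There are $\varepsilon>0$ and an open dense subset $U$ of the disk $|\theta|<\varepsilon$ such that, for each $\theta\in U$, the linearised Euler equations have a solution in $Y_\theta$ that grows at least linearly in time. In particular, for every sufficiently large $m$ there is a growing solution on $\mathbb R^2/m\Gamma$ that is orthogonal to all $\Gamma$-periodic functions.*
2. *If the flow is nondegenerate, then $A_\theta$ has an unstable eigenvalue for every $\theta\in U$. There are then constants $c,C>0$ such that, for every sufficiently large $m$, the number of unstable eigenvalues on $\mathbb R^2/m\Gamma$ lies between $cm^2$ and $Cm^2$, counted with multiplicity.*

*Proof.* By Lemmas 6.3 and 6.4 there is $\varepsilon>0$ such that for $0<|\theta|<\varepsilon$ some root has modulus less than $\sigma_0$. Let $U=\mathcal G'\cap\{|\theta|<\varepsilon\}$. For $\theta\in U$, Proposition 6.2 shows that this root either has positive real part or is zero.

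In the first case it is an unstable eigenvalue. In the second case there is $f\in N_\theta\setminus Z_\theta$ with $Af\in Z_\theta$. By (2.2), $Af\ne0$, and $f+tAf$ is a growing solution. If the flow is nondegenerate then $Z_\theta=0$ by Lemma 2.3, so the second case cannot occur.

The open set $U$ contains at least $cm^2$ points of $m^{-1}\Gamma^*$ for large $m$. This gives the statements about $\mathbb R^2/m\Gamma$, apart from the upper bound. That follows because each of the $m^2$ blocks has a bounded number of unstable eigenvalues. ∎

**Theorem 7.2.** *Let $\psi$ be an Arnold stable, nondegenerate cellular flow. For $\theta$ in an open dense subset of a disk about the origin, the number of unstable eigenvalues of $A_\theta$, counted with algebraic multiplicity, is exactly $n(\theta)$, and $n(\theta)\geq1$.*

*This conclusion and both parts of Theorem 7.1 hold in particular for*

1. *every strictly Arnold stable cellular flow with $\omega_0\ne0$;*
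2. *the hexagonal flow $\psi=\sum_{j=1}^3\cos(p_j\cdot x)$, where the $p_j$ are unit vectors with sum zero.*

*Proof.* By Lemma 6.4, all $n(\theta)$ roots have modulus less than $\sigma_0$ when $\theta$ is small. For $\theta\in\mathcal G'$ none of them is zero, since $Z_\theta=0$. By Proposition 6.2 none is imaginary. The count now follows from Lemmas 6.1 and 6.3. The two special cases are verified in Appendices A and B. ∎

## 8. Summary and Discussion

For the sinusoidal shear flow, Hill's determinant shows that every negative direction of Arnold's form gives an unstable eigenvalue. We have obtained the analogous statement for long-wave perturbations of Arnold stable cellular flows, where variables cannot be separated. The role of the ordinary differential equation is taken by the resonant streamlines, which make a neutral mode so overdetermined that it cannot persist on an open set of Bloch parameters. The argument uses $F'>0$ near the separatrices, which fails for point vortices.

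Several questions remain open. We know of no degenerate cellular flow, but we have not excluded one, and for such a flow Theorem 7.1 guarantees only linear growth. If $\omega_0=0$ and the flow is not Arnold stable, Theorem 5.2 still holds, but we have not shown that there is a small root. Flows with open streamlines have further resonances at small frequency and are not covered. Finally, the proof gives no lower bound for the growth rate.

## Appendix A. Strictly stable flows

**Proposition A.1.** *A strictly Arnold stable cellular flow with $\omega_0\ne0$ is nondegenerate.*

*Proof.* Let $\theta\to0$ in a fixed direction $e$. We first show that $n+n_0\le2$ for small $\theta$. Otherwise, along a sequence there are two-dimensional non-positive subspaces of $Y_\theta$ on which $\hat f(\theta)=0$. By the compactness property and (6.3), they converge to a two-dimensional non-positive subspace of $Y_0$ on which $e\cdot I=0$. This subspace must be $Z_0$. But $e\cdot I(\partial_e\omega)=\omega_0\ne0$.

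It now suffices to find a direction $e$ in which $n(\theta)\ge2$. Put $u_e=e\cdot u$, so that $-\Delta u_e=bu_e$. Consider the transverse displacement
$$f_T=e^{i\theta\cdot x}\,bu_e=\frac{bX(e^{i\theta\cdot x})}{i|\theta|}\in Y_\theta .$$
Its Fourier coefficient at $\theta$ vanishes. For $k\ne0$, the coefficient of $w_{f_T}$ at $k+\theta$ is $\hat u_e(k)(1-|k|^2/|k+\theta|^2)$. Expanding in $\theta$ gives, for $r\in Y_0$,
$$Q(f_T)=a(e)|\theta|^2+O(|\theta|^3),\qquad Q(f_T,r^\theta)=-i|\theta|\langle\rho_e,r\rangle+O(|\theta|^2).$$
Here $\rho_e=2\partial_e(-\Delta)^{-1}u_e$ and, with $\vartheta_k$ the angle between $k$ and $e$,
$$a(e)=\sum_{k\ne0}|k|^2|\hat\psi(k)|^2\sin^2\vartheta_k\,(1-4\cos^2\vartheta_k).$$

We have $\langle\rho_e,\partial_e\omega\rangle=2\langle\partial_eu_e,\partial_e\psi\rangle=0$, since the integrand is a derivative of $(\partial_e\psi)^2$. Thus $Q(f_T,f_L)=O(|\theta|^2)$. If $a(e)<0$ for some $e$, then by (6.4) the form $Q$ is negative definite on the span of $f_L$ and $f_T$, and we are done. The average of $a$ over all directions is zero, so the only other possibility is $a\equiv0$.

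In that case we claim that $X\rho_e\not\equiv0$ for some $e$. Let $\Theta$ be periodic with $\Delta\Theta=\psi-\hat\psi(0)$. The functions $\rho_e$ are the components of the traceless Hessian of $\Theta$. If they were all first integrals, then $X\Theta_{zz}=0$, that is,
$$4\Theta_{zzz}=\psi_z^2/\psi_{\bar z}.$$
Near a nondegenerate critical point $\lambda=\psi_z$ is a smooth coordinate. The function $\lambda^2/\bar\lambda$ is not differentiable at $0$, which proves the claim.

For such an $e$ choose a real $r\in Y_0$ with $\langle\rho_e,r\rangle=1$. After subtracting a multiple of $\partial_e\omega$ we may assume that $e\cdot I(r)=0$. Put $f=f_T+i\epsilon|\theta|r^\theta$. By (6.3) and (6.4),
$$Q(f)=(-2\epsilon+O(\epsilon^2))|\theta|^2+O(|\theta|^3),\qquad Q(f,f_L)=O(|\theta|^2).$$
For small fixed $\epsilon>0$ and small $\theta$, the form $Q$ is negative definite on the span of $f_L$ and $f$. Hence $n=2$ and $n_0=0$. ∎

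## Appendix B. The hexagonal flow

Let $s_j=p_j\cdot x$ and $\psi=\sum_j\cos s_j$, with $\Gamma^*$ generated by the $p_j$. Then $\omega=\psi$ and $b=1$. The critical points solve $\sin s_1=\sin s_2=\sin s_3$. On $\mathbb T$ there are one maximum, two minima and three saddles, all nondegenerate. Since
$$\psi+1=4\prod_j\cos(s_j/2),$$
the flow is cellular with $\omega_0=-1$. Its cells are the hexagon $C=\{|s_j|<\pi,\ j=1,2,3\}$, two triangles, and their translates.

The form $Q$ is given by the Fourier multiplier $H(k)=1-|k|^{-2}$. Non-zero elements of $\Gamma^*$ have length at least one, so the flow is Arnold stable.

**Proposition B.1.** *At $\theta=(p_1-p_2)/3$ the hexagonal flow has $n=2$ and $n_0=0$.*

*Proof.* The set $\theta+\Gamma^*$ is invariant under rotation by $2\pi/3$. Its shortest vectors are the three rotations of $\theta$, with $|k|^2=1/3$. Next come the three rotations of $-2\theta$, with $|k|^2=4/3$. All others have $|k|^2\ge7/3$. So on the whole of $L^2_\theta$ the form $Q$ has three negative squares and no null vectors.

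For the functions $f_1,f_2$ of Lemma 6.3 belonging to the hexagon,
$$Q(f_i,f_j)=\sum_k k_ik_jH(k)|\hat g_C(k)|^2 .$$
This real symmetric matrix is invariant under the rotation, so it is a multiple of the identity. Its trace is negative by (6.2). Hence $n\ge2$.

Let $g\in L^2_\theta$ equal $1$ on $C$ and $0$ on the triangles. Then $Xg=0$ and $\|g\|^2=3/4$. For $k=t(p_1-p_2)$, integration over $|s_3|<\pi$, $|s_1-s_2|<2\pi-|s_3|$ gives
$$\hat g(k)=\frac{\cos\pi t-\cos2\pi t}{2\pi^2t^2}.$$
Thus $\hat g(\theta)=9/(2\pi^2)$ and $\hat g(-2\theta)=0$. Put $\nu=3\hat g(\theta)^2=243/(4\pi^4)$, which exceeds $7/12$. Then
$$Q(H^{-1}g)=\langle H^{-1}g,g\rangle\le-\frac\nu2+\frac74\Big(\frac34-\nu\Big)<0 .$$
The vector $H^{-1}g$ is $Q$-orthogonal to $Y_\theta$, because $g\in\ker X$. It therefore accounts for one of the three negative squares, and $n+n_0\le2$. ∎
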